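\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\dd}{\mathrm{dd}_{\cH}}
\newcommand{\ed}{\mathrm{ed}_{\cH}}
\newcommand{\tw}{\mathrm{tw}_{\cH}}
\newcommand{\hG}{\widehat G}

\title{Isomorphism of Almost Interval, Permutation,\\ and Circular-Arc Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We test isomorphism of $n$-vertex graphs that become interval, permutation, or circular-arc graphs after the deletion of $k$ vertices in time $2^{O(k)}n^{O(1)}$, and also in time $n^{\mathrm{polylog}\,k}$. The previous bound was $n^{O(k)}$. The vertices to be deleted need not be given. We further prove that for every hereditary class $\cH$ recognizable in polynomial time, isomorphism of colored graphs is fixed-parameter tractable by the deletion distance to $\cH$ if and only if it is so by the elimination distance to $\cH$, and if and only if it is so by $\cH$-treewidth. This answers a question of Bulian and Dawar [Algorithmica, 2016] for the three classes above, and for every tractable class defined by finitely many connected forbidden induced subgraphs.
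\end{abstract}

\section{Introduction}

\emph{Interval graphs} and \emph{circular-arc graphs} are the intersection graphs of intervals on a line and of arcs on a circle. A \emph{permutation graph} is given by two linear orders of its vertices, and its edges are the pairs on which the orders disagree. Graph isomorphism can be solved in polynomial time on each of these classes \cite{lb,krawczyk,colbourn}. The algorithms work with geometric models, and a single additional vertex may leave the graph without one.

With $k$ additional vertices, one can try all their possible positions and images in $n^{O(k)}$ time. To our knowledge, for none of the three classes was the problem known to be \emph{fixed-parameter tractable} (FPT), that is, solvable in time $f(k)\,n^{O(1)}$. We show that it is, with a single-exponential function $f$.

\begin{theorem}\label{thm:deletion}
Let $\cH$ be the class of interval graphs, of permutation graphs, or of circular-arc graphs. Isomorphism of $n$-vertex graphs with deletion distance at most $k$ to $\cH$ can be decided in time $2^{O(k)}n^{O(1)}$. It can also be decided in time $n^{O(\log^c(k+2))}$ for an absolute constant $c$.
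\end{theorem}

Every graph has deletion distance at most $n$, so a bound polynomial in both $k$ and $n$ would put graph isomorphism in P.

Bulian and Dawar \cite{bd} introduced a smaller parameter, the \emph{elimination distance}, in which deletions from different components are made in parallel. They proved that isomorphism is FPT by the elimination distance to graphs of bounded degree, and asked what happens for other classes on which isomorphism is tractable. The \emph{$\cH$-treewidth} \cite{eghk} is smaller still, and it is also at most the treewidth.

\begin{theorem}\label{thm:width}
For each of the three classes $\cH$ of Theorem~\ref{thm:deletion}, graph isomorphism is FPT parameterized by $\cH$-treewidth, and hence by the elimination distance to $\cH$.
\end{theorem}

\subsection{Notation}

Graphs are finite and simple. Input graphs may have vertex colors, which isomorphisms must preserve. For a vertex set $U$, let $N(U)$ be the set of vertices outside $U$ with a neighbor in $U$, and let $N[U]=U\cup N(U)$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. A vertex $v\notin U$ is \emph{uniform} to $U$ if it is complete or anticomplete to $U$. An \emph{asteroidal triple} consists of three pairwise nonadjacent vertices, any two of which are joined by a path avoiding the neighbors of the third. A construction is \emph{invariant} if it commutes with isomorphisms.

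A nonempty vertex set is a \emph{module} if every vertex outside it is uniform to it. A graph on at least four vertices is \emph{prime} if its only modules are the singletons and the whole vertex set. A module is \emph{strong} if every module meeting it contains it or is contained in it. In a graph on at least two vertices, the maximal proper strong modules partition the vertex set. Their \emph{quotient}, the graph induced by one vertex from each, is edgeless, complete, or prime. Every prime graph contains an induced four-vertex path $P_4$, and the strong modules can be found in polynomial time; see \cite{hp}.

A vertex partition is \emph{equitable} if any two vertices of one class have equally many neighbors in each class. \emph{Color refinement} computes, from an ordered partition, its coarsest equitable refinement together with an invariant order of the classes.

Let $\cH$ be a hereditary class. A \emph{modulator} of $G$ is a set $X$ such that every component of $G-X$ is in $\cH$. Accordingly, we always replace $\cH$ by its closure under disjoint unions. Among our three classes this affects only circular-arc graphs, where it makes the theorems stronger. The \emph{torso} of $X$ is obtained from $G[X]$ by turning the neighborhood of each component of $G-X$ into a clique. The \emph{deletion distance} $\dd(G)$, the \emph{elimination distance} $\ed(G)$, and the \emph{$\cH$-treewidth} $\tw(G)$ are the least order, treedepth, and treewidth of the torso of a modulator, respectively (see \cite{jkw}). Thus
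\[
\tw(G)\le \ed(G)\le \dd(G).
\]
The parameter of a pair of graphs is the larger of the two values. Our algorithms are deterministic and correct on all inputs. Only their running times depend on the parameter.

\subsection{Our major results}

Behind Theorems~\ref{thm:deletion} and \ref{thm:width} are three results that may be useful on their own. The first two concern classes with finitely many forbidden induced subgraphs. The \emph{net} is a triangle with a pendant vertex at each corner, and the \emph{sun} is its complement.

\begin{definition}
A graph is \emph{tame} if neither it nor its complement has an induced subgraph that is a $C_5$, a net, or a graph on at most seven vertices containing both an induced $2K_2$ and an asteroidal triple. A graph is \emph{locally circular-arc} if all its connected induced subgraphs on at most $135$ vertices are circular-arc graphs.
\end{definition}

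Interval graphs and permutation graphs have no induced $C_5$ and no asteroidal triple, and hence no net or sun \cite{bls}. Permutation graphs are closed under complementation, and complements of interval graphs have no induced $2K_2$. Therefore the graphs of both classes are tame. So are all cycles of length at least eight.

\begin{theorem}\label{thm:rigid}
If four singleton classes of an equitable partition of a prime tame graph induce a $P_4$, then all classes are singletons.
\end{theorem}

\begin{theorem}\label{thm:local}
Isomorphism of tame graphs and of locally circular-arc graphs can be decided in polynomial time.
\end{theorem}

The third result uses no geometry.

\begin{theorem}\label{thm:equiv}
Let $\cH$ be a hereditary class recognizable in polynomial time. If isomorphism of colored graphs is FPT by one of $\dd$, $\ed$, and $\tw$, then it is FPT by all three.
\end{theorem}

\begin{corollary}\label{cor:finite}
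Let $\cH$ be defined by finitely many connected forbidden induced subgraphs. If isomorphism of colored graphs in $\cH$ can be decided in polynomial time, then graph isomorphism is FPT by $\cH$-treewidth.
\end{corollary}

\subsection{Motivation and background}

Kratsch and Schweitzer \cite{ks} proved that isomorphism is FPT by the deletion distance to any class with finitely many forbidden induced subgraphs and a polynomial-time test for colored graphs. They handled forests by a separate argument. Our three classes have infinitely many minimal obstructions. For interval graphs, Das, Enduri, and Reddy \cite{der} obtained a logarithmic-space test for each fixed distance $k$.

Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh showed that isomorphism is FPT by treewidth \cite{lpps} and by the size of an excluded minor \cite{lpps2}. The latter result covers the elimination distance to planar graphs, the example named by Bulian and Dawar. Our classes contain all cliques and have unbounded clique-width, so these algorithms do not apply to them, and neither does the one for bounded rank-width \cite{gs}. Corollary~\ref{cor:finite} contains the fixed-parameter tractability results of both \cite{bd} and \cite{lpps}.

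Agrawal et al.\ \cite{agrawal} proved the equivalence of the three parameters for many problems when $\cH$ is definable in counting monadic second-order logic. Their framework replaces parts of a graph by equivalent parts of bounded size, an operation that does not preserve the isomorphism type. Theorem~\ref{thm:equiv} needs no definability assumption.

Theorem~\ref{thm:rigid} is related to the bound on the Weisfeiler--Leman dimension of permutation graphs in \cite{ggp}. For our purpose it is essential that its hypothesis involves only subgraphs of bounded size.

\subsection{Main challenges and our techniques}

\paragraph{Large obstructions.}
A graph can have $n^{\Omega(k)}$ minimum modulators, as $k$ disjoint long cycles show, and there need be no invariant way to choose one. We remove the small obstructions first and then study the prime quotients of what remains. Cao and Marx \cite{cm} and Cao \cite{cao} use this technique for modification to interval graphs, where they go on to break the large obstructions. Here the large obstructions stay in the graph, because Theorem~\ref{thm:rigid} orders a prime quotient whether or not it has a model.

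\paragraph{Arbitrary choices.}
An invariant decomposition algorithm gets stuck when the boundary of the current piece is small and inseparable. It may then try all vertices, but doing so repeatedly creates too many pieces. The algorithm for treewidth \cite{lpps} avoids this by first decomposing along clique separators, which in our setting can be arbitrarily large. We instead arrange that the pieces created by a choice depend only on one maximal clique and one vertex, and not on earlier choices.

\section{Outline}

This section states the two technical theorems from which the algorithms are assembled.

\subsection{Codes}

An \emph{object} over a finite set $X$ is an element of $X$, or a finite set or tuple of objects over $X$. Objects are stored as directed acyclic graphs, with shared subobjects stored once, and their equality can be tested in polynomial time. We write an integer $j\ge0$ as a tuple of $j$ empty sets, and a multiset as a set of pairs consisting of an element and its multiplicity. Objects over $X$ and $X'$ are \emph{isomorphic} if some bijection $X\to X'$ maps one to the other.

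A \emph{structure} is a graph, possibly equipped with an \emph{involution}: an automorphism $\iota$ with $\iota^2=\mathrm{id}$, where $\iota=\mathrm{id}$ is allowed. Isomorphisms must commute with the involutions. A \emph{labeling} $\ell$ assigns an object to each vertex.

\begin{definition}
A \emph{code} for a class of structures assigns an object $c(G,\ell)$ to each labeled member so that:
\begin{enumerate}
\item[(C1)] $c(G,\ell)=c(G',\ell')$ if and only if there is a label-preserving isomorphism from $G$ to $G'$;
\item[(C2)] from $G$ alone one can compute in polynomial time a sequence of operations that builds $c(G,\ell)$. Each operation forms a tuple or a multiset of labels, integers, and results of earlier operations.
\end{enumerate}
\end{definition}

By (C2), codes commute with renaming the elements of $X$.

\begin{theorem}\label{thm:code}
Tame graphs have a code, and so do locally circular-arc graphs.
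\end{theorem}

Using colors as labels gives Theorem~\ref{thm:local}. For Theorem~\ref{thm:deletion} we will find an invariant set $X$ of $O(k)$ vertices that meets all small obstructions, and label each vertex of $G-X$ by its neighborhood in $X$.

\subsection{Expansions}

Given $k$, put $\kappa=k+1$. The \emph{improved graph} $\hG$ has vertex set $V(G)$, and two vertices are adjacent in it if no set of at most $\kappa$ other vertices separates them in $G$. In particular $E(G)\subseteq E(\hG)$. Whenever we discuss expansions, connectivity and neighborhoods refer to $\hG$.

\begin{definition}
An \emph{expansion} of a connected set $C$ is a pair $(A,R)$, where $A\subseteq C$ and $R$ is a union of components of $\hG[C\setminus A]$. The remaining components are its \emph{children}, and they must be proper subsets of $C$.
\end{definition}

\begin{theorem}\label{thm:expansion}
Let $\cH$ be hereditary and recognizable in polynomial time. Given $G$ and $k$, one can invariantly construct a family of connected sets, called \emph{states}, and a nonempty set of expansions of each state. The components of $G$ and the children of these expansions are states. If $\tw(G)\le k$, then the construction takes time $2^{2^{O(k)}}n^{O(1)}$, and every listed expansion $(A,R)$ of a state $C$ satisfies
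\[
|N(C)\cup A|\le 2^{2^{O(k)}}\qquad\text{and}\qquad \dd(G[R])\le 2\kappa .
\]
\end{theorem}

Two states will be compared by trying all bijections on $A$, treating $R$ with the algorithm for deletion distance, and matching the children.

\paragraph{Organization.}
Section~\ref{sec:prime} proves Theorem~\ref{thm:rigid}. Sections~\ref{sec:codes} and \ref{sec:exp} prove Theorems~\ref{thm:code} and \ref{thm:expansion}. Section~\ref{sec:alg} presents the algorithms, and Section~\ref{sec:end} discusses their limits.

\section{Prime tame graphs}\label{sec:prime}

A \emph{cross} consists of four distinct vertices $a,a',b,b'$ such that $ab$ and $a'b'$ are edges while $ab'$ and $a'b$ are not. Tameness enters only through the following lemma.

\begin{lemma}\label{lem:cross}
Let $\Gamma=\{a,a',b,b'\}$ be a cross in a tame graph. Let $O$ be a set of vertices outside $\Gamma$, each uniform to $\{a,a'\}$ and to $\{b,b'\}$. There is a set $J\subseteq O$ such that
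\begin{enumerate}
\item[(1)] every vertex of $O\setminus J$ is uniform to $\Gamma\cup J$;
\item[(2)] the pairs of vertices of $J$ that have different neighborhoods in $\Gamma$ are either all adjacent or all nonadjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $O$ into $O_\emptyset,O_a,O_b,O_{ab}$ according to the neighbors in $\{a,b\}$, and put $Z=O_a\cup O_b$. The hypothesis is unchanged if we exchange $(a,a')$ with $(b,b')$.

\emph{Case 1: exactly one of $aa'$ and $bb'$ is an edge.} Say it is $bb'$, so that $abb'a'$ is an induced path. Then $O_a=\emptyset$, since a vertex of $O_a$ would close a $C_5$. An edge between $O_b$ and $O_\emptyset$ would form a net with $\Gamma$. A non-edge between $O_b$ and $O_{ab}$ would form a sun with $\Gamma$. Hence $J=O_b$ works.

\emph{Case 2: neither is an edge.} Now $\Gamma$ induces $2K_2$, so the graph induced by $\Gamma$ and at most three further vertices has no asteroidal triple. Let $W$ be the set of vertices of $O_\emptyset$ with a neighbor in $Z$. We make four observations. In the last three we assume by symmetry that the vertex $z\in Z$ lies in $O_b$.
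\begin{itemize}
\item $O_a$ is complete to $O_b$. A nonadjacent pair would form a $C_6$ with $\Gamma$, and $C_6$ has an asteroidal triple.
\item $O_{ab}$ is complete to $Z$. If $y\in O_{ab}$ is nonadjacent to $z$, the paths $aya'$, $abz$, and $a'b'z$ make $\{a,a',z\}$ an asteroidal triple.
\item $W$ is complete to $Z\cup O_{ab}$. Suppose that $w\in W$ is adjacent to $z$ but not to $y\in Z\cup O_{ab}$. The set $\Gamma\cup\{y\}$ is connected and contains no neighbor of $w$. Together with the paths $abzw$ and $a'b'zw$, it makes $\{a,a',w\}$ an asteroidal triple.
\item $W$ is anticomplete to $O_\emptyset\setminus W$. Suppose that $w\in W$ is adjacent to $z$ and to $u\in O_\emptyset\setminus W$. The paths $zba$, $zb'a'$, and $zwu$ form an induced tree whose leaves are an asteroidal triple.
\end{itemize}
Put $J=Z\cup W$. Then $O_{ab}$ is complete and $O_\emptyset\setminus W$ is anticomplete to $\Gamma\cup J$, which gives (1). The sets $O_a$, $O_b$, and $W$ are pairwise complete, which gives (2).

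\emph{Case 3: both are edges.} In the complement, which is tame, $a,a',b',b$ is a cross as in Case 2. Both conclusions are preserved by complementation.
\end{proof}

\paragraph{Theorem~\ref{thm:rigid} (restated).}
\emph{If four singleton classes of an equitable partition of a prime tame graph induce a $P_4$, then all classes are singletons.}

\begin{proof}
Let $G$ be the graph and $F_0$ the vertex set of the path. Suppose that some class is not a singleton. Call a pair of distinct classes a \emph{link} if they are neither complete nor anticomplete to each other. The links form a graph on the classes, as in \cite{akrv}. Let $M$ be the union of the classes in a component of this graph that contains a nonsingleton class, and put $O=V(G)\setminus M$. Each vertex of $O$ is uniform to each class in $M$. By equitability, singleton classes lie in no link, so $F_0\subseteq O$.

Consider a link $e=\{A,B\}$ in $M$. Any $b\in B$ has a neighbor $a$ and a non-neighbor $a'$ in $A$. As $a$ and $a'$ have equally many neighbors in $B$, some $b'\in B$ is adjacent to $a'$ and not to $a$. Apply Lemma~\ref{lem:cross} to this cross and $O$, and let $J_e$ be the resulting set. Every vertex of $O\setminus J_e$ is uniform to $A\cup B\cup J_e$.

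The links connect all classes in $M$, so $M\cup\bigcup_e J_e$ is a module. It has at least two vertices and $G$ is prime. Therefore
\begin{equation}\label{eq:cover}
O=\bigcup_e J_e .
\end{equation}

\begin{claim}\label{cl:uniform}
If $F\subseteq O$ induces a prime graph, then every vertex of $M$ is uniform to $F$.
\end{claim}

\begin{proof}
The \emph{trace} of a class in $M$ is its set of neighbors in $F$. Consider the families
\[
\mathcal T_*=\{\emptyset,F\},\qquad
\mathcal T_z=\{N(z)\cap F,\ N[z]\cap F\}\quad(z\in F).
\]
They are pairwise disjoint. Indeed, a common member of $\mathcal T_y$ and $\mathcal T_z$ would make $\{y,z\}$ a module of $G[F]$, and a common member of $\mathcal T_*$ and $\mathcal T_z$ would make $F\setminus\{z\}$ one.

Let $e$ be a link in $M$. By Lemma~\ref{lem:cross}(1), the set $F\cap J_e$ is empty or a module of $G[F]$. This leaves three possibilities.
\begin{itemize}
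\item If $F\cap J_e=\emptyset$, the two classes of $e$ have the same trace.
\item If $F\cap J_e=\{z\}$, both traces lie in $\mathcal T_z$.
\item If $F\subseteq J_e$, both traces lie in $\mathcal T_*$. This follows from Lemma~\ref{lem:cross}(2), since $G[F]$ and its complement are connected.
\end{itemize}
Thus, if one of the families contains the trace of one class in $M$, it contains the traces of all of them. By \eqref{eq:cover}, each $z\in F$ lies in some $J_e$, so all traces lie in $\mathcal T_z$ or all lie in $\mathcal T_*$. Applying this to two different vertices $z$ shows that all lie in $\mathcal T_*$.
\renewcommand{\qedsymbol}{$\lrcorner$}
\end{proof}

Let $U$ be the smallest strong module of $G[O]$ containing $F_0$. Since $P_4$ is prime, the four vertices of $F_0$ lie in different maximal proper strong modules of $G[U]$. The quotient of $G[U]$ therefore contains a $P_4$ and is prime. Every vertex of $U$ belongs to a set of representatives for this quotient that contains at least three vertices of $F_0$. Applying Claim~\ref{cl:uniform} to these sets and to $F_0$ shows that every vertex of $M$ is uniform to $U$. So $U$ is a module of $G$ with $4\le |U|<|V(G)|$, a contradiction.
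\end{proof}

\begin{corollary}\label{cor:order}
Given a prime tame graph and an ordered induced $P_4$, denoted by $p$, one can compute invariantly and in polynomial time a linear order $<_p$ of its vertices.
\end{corollary}

\begin{proof}
Give the vertices of $p$ four distinct colors, give all others a fifth, and run color refinement.
\end{proof}

\section{Construction of the codes}\label{sec:codes}

A code for tame graphs follows from Corollary~\ref{cor:order} and modular decomposition. We carry an involution through the construction because the circular-arc case needs it.

\subsection{Modules}

A \emph{system} consists of a set $U$ with an involution $\iota$ and a labeling $\ell$, a partition $\cM$ of $U$ whose parts are permuted by $\iota$, and a tame graph $H_M$ on each part $M$. We require that $\iota$ map $H_M$ isomorphically onto $H_{\iota M}$. Suppose that a code $c$ is available for tame graphs with an involution, up to the size of the largest part. Put $\ell^+(v)=(\ell(v),\ell(\iota v))$ and
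\[
c_M=\begin{cases}
\bigl(0,\ c((H_M,\iota),\ell)\bigr)&\text{if }\iota M=M,\\
\bigl(1,\ c((H_M,\mathrm{id}),\ell^+)\bigr)&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{prop:assembly}
Consider two systems, with partitions $\cM$ and $\cM'$.
\begin{enumerate}
\item[(a)] Let $f\colon\cM\to\cM'$ be a bijection that commutes with the involutions and preserves the objects $c_M$. Then some label-preserving bijection $U\to U'$ commutes with the involutions and maps each $H_M$ isomorphically onto $H_{f(M)}$.
\item[(b)] If the two multisets of objects $c_M$ are equal, then such an $f$ exists.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\varphi\colon H_M\to H_{M'}$ is an isomorphism preserving $\ell^+$, then so is $\iota'\varphi\iota\colon H_{\iota M}\to H_{\iota'M'}$. For (a), use the isomorphism given by (C1) on each part fixed by $\iota$. For each pair of exchanged parts, use the isomorphism $\varphi$ given by (C1) on one and $\iota'\varphi\iota$ on the other. For (b), match parts with equal objects greedily. Whenever $M$ is matched to $M'$, the first sentence allows us to match $\iota M$ to $\iota'M'$ as well.
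\end{proof}

\begin{lemma}\label{lem:tamecode}
Tame graphs with an involution have a code.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. A single vertex $v$ gets the code $(3,\ell(v))$. In a larger graph $G$, the maximal proper strong modules form a system with $H_M=G[M]$. Let $Q$ be their quotient.

If $Q$ is edgeless or complete, the code is the pair consisting of $0$ or $1$, respectively, and the multiset of all $c_M$.

If $Q$ is prime, each ordered induced $P_4$ of $Q$ orders the modules by Corollary~\ref{cor:order}. Its \emph{record} consists of the adjacency matrix of $Q$, the permutation of the modules induced by $\iota$, and the tuple of the $c_M$, all written in this order. The code is the pair consisting of $2$ and the multiset of all records. This multiset is nonempty.

Isomorphic labeled structures get equal codes. Conversely, equal codes give an isomorphism $f$ of the quotients that satisfies the hypothesis of Proposition~\ref{prop:assembly}(a). It comes from part (b) if $Q$ is edgeless or complete, and from a common record if $Q$ is prime. The bijection given by part (a) is then an isomorphism of the labeled structures. This proves (C1). The recursion visits each of the $O(|V(G)|)$ strong modules once and spends polynomial time on it, which gives (C2).
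\end{proof}

\subsection{Switching}

The \emph{parity} of three distinct vertices of a graph $P$ is the parity of the number of edges among them. For $u\in V(P)$, let $P^u$ be the graph on $V(P)\setminus\{u\}$ in which $vw$ is an edge if $\{u,v,w\}$ is odd. The next proof uses the center of the bi-join decomposition of de Montgolfier and Rao \cite{mr}. We derive what we need of it from modules.

\begin{lemma}\label{lem:switch}
There is a code for the graphs $P$ with an involution that have at least three vertices and for which every $P^u$ is tame.
\end{lemma}

\begin{proof}
Let $U=V(P)$ and $m=|U|$. A \emph{side} is a nonempty proper subset $M$ of $U$ such that the number of edges between any two vertices of $M$ and any two vertices outside $M$ is even. The complement of a side is a side. For $u\notin M$, the set $M$ is a side if and only if it is a module of $P^u$. In that case the graph $H_M=P^u[M]$ is the same for all $u\notin M$.

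Call a side $M$ \emph{strong} if there is no side $M'$ such that $M$ and $M'$ divide $U$ into four nonempty sets. Since $M'$ may be replaced by its complement, a side avoiding $u$ is strong exactly when it is a strong module of $P^u$.

We define an invariant partition $\cM$ of $U$ into sides. If some strong side $M$ has size $m/2$, put $\cM=\{M,U\setminus M\}$. This is well defined, because two different partitions into halves divide $U$ into four nonempty sets.

Otherwise let $\cM$ consist of the maximal strong sides of size less than $m/2$. To see that they partition $U$, fix any $u$, and let $M_0$ be the smallest strong module of $P^u$ with more than $m/2$ vertices. Consider a strong side of size less than $m/2$. If it avoids $u$, it is disjoint from $M_0$ or lies in a maximal proper strong module of $P^u[M_0]$. If it contains $u$, its complement contains $M_0$. Hence $\cM$ consists of $U\setminus M_0$ and the maximal proper strong modules of $P^u[M_0]$. Let $Q_u$ be the quotient of $P^u[M_0]$.

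Since $\cM$ is invariant, it is permuted by the involution, and we have a system. The parity of a triple that meets three different parts depends only on these parts. If all such triples have the same parity $\varepsilon$, call the system \emph{constant}; take $\varepsilon=0$ if there are only two parts. The graph $Q_u$ determines all these parities, and the system is constant if $Q_u$ is edgeless or complete. So in a nonconstant system every $Q_u$ is prime.

For each $u\in U$ we build an object $\gamma_u$. Extend the label of each vertex by an integer telling whether it equals $u$, is adjacent to $u$, or neither. Compute the objects $c_M$ for this labeling by Lemma~\ref{lem:tamecode}. If the system is constant, $\gamma_u$ consists of $\varepsilon$ and the multiset of the $c_M$. Otherwise $\gamma_u$ consists of $2$ and the multiset of records of $Q_u$, formed as in Lemma~\ref{lem:tamecode}, with the part containing $u$ placed first in every order. The code is the multiset of all $\gamma_u$.

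The construction is invariant and satisfies (C2). Suppose that two codes are equal, so that $\gamma_u=\gamma_{u'}$ for some $u$ and $u'$. Proposition~\ref{prop:assembly} gives a bijection that commutes with the involutions and preserves the extended labels, the graphs $H_M$, and the parities of triples meeting three parts. The parity of a triple with at least two vertices in a part $M$ is determined by $H_M$. So the bijection preserves all parities. It also maps $u$ to $u'$ and $N(u)$ to $N(u')$. The adjacency of $v$ and $w$ is determined by the parity of $\{u,v,w\}$ and their adjacencies to $u$, so the bijection is an isomorphism.
\end{proof}

\subsection{Locally circular-arc graphs}

Two vertices are \emph{twins} if they have the same closed neighborhood. Two adjacent vertices $u,v$ form a \emph{covering pair} if no vertex outside $N[u]$ is equal or adjacent to a vertex outside $N[v]$. We use the existence of normalized models.

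\begin{theorem}[Tucker \cite{tucker}, Hsu \cite{hsu}; see {\cite[Section 2]{krawczyk}}]\label{thm:normal}
A circular-arc graph without twins and universal vertices has a model with distinct endpoints and the following properties. The arc of $u$ is contained in that of $v$ if and only if $N[u]\subseteq N[v]$. Two arcs cover the circle if and only if their vertices form a covering pair.
\end{theorem}

Let $G$ be a graph on $V$. Add a formal complement $\bar v$ for every $v\in V$, much as in the circular completion of Francis, Hell, and Stacho \cite{fhs}. Define a relation $\prec$ on $V\cup\bar V$ as follows, for distinct $u,v\in V$:
\begin{itemize}
\item $u\prec v$ and $\bar v\prec\bar u$ if $N[u]\subseteq N[v]$;
\item $u\prec\bar v$ if $u$ and $v$ are nonadjacent;
\item $\bar u\prec v$ if $u$ and $v$ form a covering pair.
\end{itemize}
Let $P(G)$ be the graph whose edges are the related pairs. The map $\iota$ exchanging each $v$ with $\bar v$ is an involution of $P(G)$. The last step of the next proof is a form of the switching property of circular permutation graphs \cite{ru}.

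\begin{lemma}\label{lem:double}
Let $G$ be prime, and suppose that all its induced subgraphs on at most $128$ vertices are circular-arc graphs. Then $\prec$ is a strict partial order, and $P(G)^x$ is tame for every $x\in V\cup\bar V$.
\end{lemma}

\begin{proof}
Fix $T\subseteq V$ with $|T|\le8$. We first show that $\prec$ on $T\cup\bar T$ is the containment order of a family of arcs.

Let $G'$ be a smallest induced subgraph containing $T$ in which no vertex of $T$ is universal, and in which the neighborhood inclusions and covering pairs within $T$ are the same as in $G$. Inclusions and covering pairs persist in induced subgraphs. The failure of an inclusion is witnessed by one vertex, and the failure of an adjacent pair to be covering by at most two. Hence $G'$ has at most $8+8+56+2\cdot28=128$ vertices, and it is a circular-arc graph.

A universal vertex of $G'$ would lie outside $T$ and witness nothing, so there is none. Two vertices of $T$ are not twins in $G'$, since they would then be twins in $G$. A vertex outside $T$ that has a twin can be replaced by this twin wherever it is a witness. So $G'$ has no twins either. Take the model of Theorem~\ref{thm:normal}, and represent $\bar v$ by the closure of the complement of the arc of $v$. On $T\cup\bar T$, the relation $\prec$ is now proper containment. Traversed clockwise, these arcs have distinct starting points and distinct ending points.

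As $T$ was arbitrary, $\prec$ is a strict partial order. Next, let a point move along each of these arcs at constant speed, leaving its start at time $0$ and reaching its end at time $1$. Every arc is shorter than the circle, so two points meet at most once. They meet exactly when one arc contains the other. After a small perturbation of the arcs, no three points meet at once. Each meeting among three points reverses their cyclic order. Thus a triple is odd in $P(G)$ if and only if its starting points and its ending points have opposite cyclic orders.

For $x\in T\cup\bar T$, order the other arcs by their starting points, clockwise from the start of $x$. Order them again by their ending points, clockwise from the end of $x$. Two of them are adjacent in $P(G)^x$ exactly when these orders disagree. So every induced subgraph of $P(G)^x$ on at most seven vertices is a permutation graph, and $P(G)^x$ is tame.
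\end{proof}

\begin{lemma}\label{lem:primeca}
Prime locally circular-arc graphs have a code.
\end{lemma}

\begin{proof}
Let $G$ be such a graph. The code begins with a bit telling whether $G$ is tame, and tame graphs are handled by Lemma~\ref{lem:tamecode}.

If $G$ is not tame, some induced subgraph on at most seven vertices is not an interval graph. Then neither is one of its components, say $G[F]$. We claim that $N[F]=V$. Otherwise, since $G$ is connected, there is a vertex $w\notin N[F]$ with a neighbor $v\in N(F)$. The connected graph $G[F\cup\{v,w\}]$ has an arc model. The arcs of $F$ avoid the arc of $w$, so $G[F]$ is an interval graph, a contradiction. Consequently, any set of at most $128$ vertices becomes connected when $F$ is added, and Lemma~\ref{lem:double} applies.

Let $h(x)$ be the number of elements $y\prec x$. Label $v$ by $(0,h(v),\ell(v))$ and $\bar v$ by $(1,h(\bar v),\ell(v))$, and take the code of $(P(G),\iota)$ from Lemma~\ref{lem:switch}. An isomorphism of the labeled graphs induces one of these labeled structures.

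Conversely, an isomorphism of the structures maps $V$ to $V'$ and preserves $\ell$. It preserves $\prec$, because every edge of $P(G)$ is directed by $\prec$ toward its end with larger $h$. Distinct vertices $u,v$ are nonadjacent in $G$ exactly when $u\prec\iota v$. So the restriction to $V$ is an isomorphism of the labeled graphs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
For tame graphs, use Lemma~\ref{lem:tamecode} with $\iota=\mathrm{id}$. For locally circular-arc graphs, a single vertex $v$ again gets $(3,\ell(v))$. In a larger graph, recursively encode the maximal proper strong modules and use the results as labels of the quotient. Encode an edgeless or complete quotient by the multiset of its labels, and a prime quotient by Lemma~\ref{lem:primeca}. Prefix the result by $0$, $1$, or $2$ according to the case. Two labeled graphs are isomorphic exactly when their quotients, labeled in this way, are. So (C1) follows by induction. Each quotient is processed once, which gives (C2).
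\end{proof}

\section{Construction of the expansions}\label{sec:exp}

This section proves Theorem~\ref{thm:expansion}. Connectivity and neighborhoods refer to $\hG$, while membership in $\cH$ always concerns induced subgraphs of $G$. Put
\[
\lambda=3\kappa,\qquad q=\kappa\lambda4^\lambda+2\kappa+1 .
\]

If $|X|\le\kappa$, then $G-X$ and $\hG-X$ have the same components. So two nonadjacent vertices of $\hG$ can be separated in $\hG$ by at most $\kappa$ vertices, and they have at most $\kappa$ common neighbors. Fox et al.\ \cite{fox} proved that a graph with the latter property has at most $3^{\kappa/3}n^2$ maximal cliques. These can be listed in polynomial time per clique \cite{tias}.

When $\tw(G)\le k$, we fix a modulator witnessing this, for the analysis only. The components $K$ left by its removal are the \emph{base components}. Take a tree decomposition of the torso with bags of size at most $\kappa$. For each $K$, attach a leaf with bag $N_G[K]$ to a bag containing $N_G(K)$. Adjacent bags share at most $\kappa$ vertices, so this is a tree decomposition of $\hG$ as well. Moreover $N(K)=N_G(K)$ has at most $\kappa$ vertices. A set $S$ is \emph{concentrated} if $|S\setminus N[K]|\le\kappa$ for some base component $K$.

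\subsection{Concentrated sets}

For $S\subseteq V(G)$, an \emph{$S$-chip} is an inclusion-maximal connected set $Z\subseteq V(G)\setminus S$ with $|N(Z)|\le\lambda$. This notion is from Cygan et al.\ \cite{bisection}.

Recall that a minimal $v$--$t$ separator is \emph{important} if no separator of at most the same size leaves a strictly larger component containing $v$. There are at most $4^\lambda$ important separators of size at most $\lambda$, and they can be listed in time $4^\lambda n^{O(1)}$ \cite{marx,cll}. Add a vertex $t$ adjacent to all of $S$. If a chip $Z$ contains $v$, its maximality makes $N(Z)$ an important $v$--$t$ separator. Hence every vertex lies in at most $4^\lambda$ chips, and all chips can be found in time $2^{O(k)}n^{O(1)}$.

A chip $Z$ is \emph{bad} if $G[Z]\notin\cH$. Let $B(S)$ be the union of the bad $S$-chips, and $W(S)$ the union of their neighborhoods. Then $B(S)\setminus W(S)$ is a union of components of $\hG-W(S)$, each contained in a bad chip.

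\begin{lemma}\label{lem:chips}
If $\tw(G)\le k$ and $S$ is concentrated, then $|W(S)|<q$ and $\dd(G-B(S))\le2\kappa$.
\end{lemma}

\begin{proof}
Let $|S\setminus N[K]|\le\kappa$, and put $Y=N(K)\cup(S\setminus N[K])$, so that $|Y|\le2\kappa$. Let $\mathcal D$ be the set of components of $\hG-(K\cup Y)$. Each $D\in\mathcal D$ avoids $S$ and has $N(D)\subseteq Y$, so it is contained in a chip.

At most $\kappa4^\lambda$ chips meet $N(K)$, and they contribute at most $\kappa\lambda4^\lambda$ vertices to $W(S)$. Let $Z$ be any other bad chip. Since $\cH$ is hereditary, $Z\not\subseteq K$. As $Z$ is connected and avoids $Y$, it lies in some $D\in\mathcal D$. By maximality $Z=D$, and so $N(Z)\subseteq Y$. This proves $|W(S)|<q$.

Every component of $G-B(S)-Y$ lies in $K$ or in some $D\in\mathcal D$ with $D\not\subseteq B(S)$. A chip containing such a $D$ is not bad. In both cases the component belongs to $\cH$.
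\end{proof}

\subsection{Large boundaries}

Let $C$ be connected and $S=N(C)$. For $L\subseteq S$, consider the vertex sets that meet every path from $L$ to $S\setminus L$ in $\hG[N[C]]$; they may contain vertices of $S$. Among those of minimum size, let $X_L$ be the one closest to $L$. It is unique and is found by a maximum flow computation. Put
\[
A(C)=C\cap\bigcup_{L\subseteq S}X_L .
\]
The first of the following two lemmas is a version of the lemma on stable separations in \cite{lpps}.

\begin{lemma}\label{lem:boundary}
Every component $D$ of $\hG[C\setminus A(C)]$ has $|N(D)|\le|S|$.
\end{lemma}

\begin{proof}
For $L\subseteq S$, let $D_L$ be the component of $\hG[C\setminus X_L]$ containing $D$. Its neighbors outside $X_L$ all lie in $L$ or all lie in $S\setminus L$. Let $L'$ be one of these two sets that contains them.

By Menger's theorem there are $|X_L|$ disjoint paths between $L$ and $S\setminus L$, each with exactly one vertex in $X_L$. Their segments from $X_L$ to $S\setminus L'$ avoid $L'\setminus X_L$, since $X_L$ is a separator. Add the vertices of $L'\setminus X_L$ as trivial paths. We obtain disjoint paths from all vertices of $N(D_L)$ to $S$.

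If $D_L\subseteq U\subseteq C$, each of these paths starts in $N[U]$ and ends outside $U$, so it meets $N(U)$. Thus $|N(U)|\ge|N(D_L)|$. The function $|N(\cdot)|$ is submodular, so every $U\subseteq C$ satisfies
\[
|N(U\cap D_L)|\le|N(U)|+|N(D_L)|-|N(U\cup D_L)|\le|N(U)| .
\]
Starting with $U=C$ and intersecting with the sets $D_L$ in turn gives $|N(I)|\le|S|$ for $I=\bigcap_L D_L$. Finally, $D\subseteq I\subseteq C\setminus A(C)$ implies $N(D)\subseteq N(I)$.
\end{proof}

\begin{lemma}\label{lem:concentrated}
If $\tw(G)\le k$, $|S|>\lambda$, and $A(C)=\emptyset$, then $S$ is concentrated.
\end{lemma}

\begin{proof}
Every $X_L$ avoids $C$, and any two vertices of $S$ are joined by a path through $C$. So $X_L$ contains $L$ or $S\setminus L$. Consequently:
\begin{itemize}
\item[$(*)$] if $|L|>\kappa$ and $|S\setminus L|>\kappa$, then no set of at most $\kappa$ vertices meets all paths of $\hG$ from $L$ to $S\setminus L$.
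\end{itemize}
Consider an edge of the tree decomposition, and remove the intersection of its two bags. Since $|S|>3\kappa$, one of the two sides contains more than $\kappa$ vertices of $S$. By $(*)$, only one does. Direct the edge toward that side, and let $t$ be a node with no outgoing edge. Each branch at $t$ contains at most $\kappa$ vertices of $S$ outside the bag of $t$.

If $t$ is the leaf of a base component, then $S$ is concentrated. Otherwise its bag has at most $\kappa$ vertices. Collect the vertices of $S$ outside the bag, one branch at a time, until the collected set $L$ has more than $\kappa$ elements. Then $|L|\le2\kappa$, so $|S\setminus L|>\kappa$. The bag of $t$ now contradicts $(*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expansion}}

Let $C$ be connected and $S=N(C)$. Exactly one of the following rules applies and defines the expansions of $C$. The first two follow \cite{lpps}.

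\begin{description}
\item[Rule 1.] $|S|\le\lambda$ and $S$ is not a clique. For each ordered pair of nonadjacent $u,v\in S$, take the minimum $u$--$v$ separator of $\hG$ closest to $u$, where separators exclude $u$ and $v$. Let $A$ consist of the vertices of $C$ in these separators, and let $R=\emptyset$.

\item[Rule 2.] $|S|>\lambda$ and $A(C)\ne\emptyset$. Let $A=A(C)$ and $R=\emptyset$.

\item[Rule 3.] $|S|>\lambda$ and $A(C)=\emptyset$. Let $A=C\cap W(S)$ and $R=C\setminus(A\cup B(S))$.

\item[Rule 4.] $|S|\le\lambda$ and $S$ is a clique, possibly empty. List one expansion for every maximal clique $Q\supseteq S$ of $\hG$ and every $v\in C$.
\begin{itemize}
\item If $|Q|\le\lambda$, let $A=(C\cap Q)\cup\{v\}$ and $R=\emptyset$.
\item If $|Q|>\lambda$, let $A=(C\cap W(Q))\cup\{v\}$ and $R=C\setminus(A\cup B(Q))$.
\end{itemize}
\end{description}

The states are the components of $G$ and all sets obtained from them by repeatedly taking children. The construction is invariant.

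\paragraph{The rules give expansions.}
In Rules 3 and 4, the set $R$ is a union of components of $\hG[C\setminus A]$ by the remark before Lemma~\ref{lem:chips}. It remains to see that children are proper subsets of $C$. In Rules 2 and 4, the set $A$ is nonempty. It is also nonempty in Rule 1, because $u$ and $v$ are joined by a path through $C$. In Rule 3, a child lies in an $S$-chip. This chip is connected and avoids $S$, so it lies in $C$. It differs from $C$ because $|N(C)|>\lambda$. None of this uses the assumption $\tw(G)\le k$.

\paragraph{The number of states.}
In Rule 4 we have $S\subseteq Q$. So a child is a component of $\hG-(Q\cup\{v\})$ in the first case. In the second case every $Q$-chip meeting $C$ lies in $C$, and a child is a component of $\hG-(W(Q)\cup\{v\})$. These graphs do not depend on $C$. Over the entire construction, Rule 4 therefore creates at most $3^{\kappa/3}n^4$ different children.

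Each of Rules 1--3 gives a single expansion. The sets obtained from one state by these rules alone thus form a laminar family, which has at most $2n$ members. Altogether there are $O(3^{\kappa/3}n^5)$ states, each with at most $3^{\kappa/3}n^3$ expansions.

\paragraph{The size bounds.}
Assume that $\tw(G)\le k$. The set $S$ in Rule 3 is concentrated by Lemma~\ref{lem:concentrated}. A clique $Q$ with more than $\lambda$ vertices lies in a bag, necessarily that of a base component, so it is concentrated too. Lemma~\ref{lem:chips} gives $\dd(G[R])\le2\kappa$ in all cases.

We show by induction that every state has at most $q$ neighbors. The components of $G$ have none. A child has at most $\lambda+\lambda^2\kappa\le q$ neighbors in Rule 1, and at most $|S|$ in Rule 2 by Lemma~\ref{lem:boundary}. In Rules 3 and 4 its neighbors lie in $W(S)$, in $Q\cup\{v\}$ with $|Q|\le\lambda$, or in $W(Q)\cup\{v\}$. Each of these sets has at most $q$ vertices.

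Hence $|A|\le q2^q$ in Rule 2, and $|A|\le q$ in the other rules. Since $q=2^{O(k)}$, the claimed bounds on size and time follow. \qed

\section{The algorithms}\label{sec:alg}

\subsection{The algorithm for deletion distance}

We remove the small obstructions by the usual rounding of a fractional hitting set. Choosing the optimum of least norm makes the result invariant.

\begin{lemma}\label{lem:hit}
Let $\mathcal G$ be a class defined by forbidden induced subgraphs on at most $d$ vertices, where $d$ is fixed. One can invariantly compute in polynomial time a set $X$ with $G-X\in\mathcal G$. If some $k$ vertices can be deleted from $G$ to obtain a graph in $\mathcal G$, then $|X|\le dk$.
\end{lemma}

\begin{proof}
Minimize $\sum_v x_v$ over all $x\in[0,1]^{V(G)}$ such that $\sum_{v\in F}x_v\ge1$ for every set $F$ inducing a forbidden graph. This linear program has $n^{O(d)}$ constraints, and its optimum is at most $k$. Among its optimal solutions, exactly one minimizes the strictly convex function $\sum_v x_v^2$. This solution can be computed exactly in polynomial time by convex quadratic programming \cite{ktk}. The set $X=\{v:x_v\ge1/d\}$ meets every $F$ and has at most $dk$ elements. It is invariant because $x$ is unique.
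\end{proof}

We also use the following consequence of two canonization algorithms. The second builds on Babai's quasipolynomial test \cite{babai}.

\begin{theorem}[Schweitzer and Wiebking \cite{sw}; Wiebking \cite{wiebking}]\label{thm:objects}
Isomorphism of objects of size $s$ over sets of $r$ elements can be decided in time $2^{O(r)}s^{O(1)}$, and in time $s^{O(\log^c(r+2))}$ for an absolute constant $c$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
For interval and permutation graphs, let $\mathcal G$ be the class of tame graphs and $d=7$. For circular-arc graphs, let $\mathcal G$ be the class of locally circular-arc graphs and $d=135$. In each case $\cH\subseteq\mathcal G$.

Let $G$ be an input graph with coloring $\chi$. Compute $X$ by Lemma~\ref{lem:hit}, and label each vertex $v\notin X$ by $\ell(v)=(\chi(v),N(v)\cap X)$. With the code of Theorem~\ref{thm:code}, form the object
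\[
o(G)=\Bigl(E(G[X]),\ \{(x,\chi(x)):x\in X\},\ c(G-X,\ell)\Bigr)
\]
over $X$. This takes polynomial time. Define $X'$ and $o(G')$ in the same way for the other input graph.

By (C1) and (C2), a bijection $X\to X'$ maps $o(G)$ to $o(G')$ if and only if it extends to an isomorphism from $G$ to $G'$. Every isomorphism from $G$ to $G'$ maps $X$ to $X'$. So the graphs are isomorphic exactly when the objects are. Since $|X|,|X'|\le dk$, Theorem~\ref{thm:objects} gives both time bounds.
\end{proof}

Trying all bijections $X\to X'$ instead gives the bound $2^{O(k\log k)}n^{O(1)}$ without Theorem~\ref{thm:objects}.

\subsection{The algorithm for $\cH$-treewidth}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Since $\tw\le\ed\le\dd$, it suffices to turn an algorithm for $\dd$ into one for $\tw$. Fix $k$, and apply Theorem~\ref{thm:expansion} to the input graphs $G$ and $G'$.

Consider all triples $(C,C',\sigma)$, where $C$ and $C'$ are states of $G$ and $G'$ and $\sigma\colon N(C)\to N(C')$ is a bijection. Process them in order of increasing $|C|$. \emph{Accept} a triple if there are listed expansions $(A,R)$ of $C$ and $(A',R')$ of $C'$, and a bijection $\tau\colon N(C)\cup A\to N(C')\cup A'$ extending $\sigma$, such that:
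\begin{enumerate}
\item[(a)] $\tau$ extends to an isomorphism from $G[N(C)\cup A\cup R]$ to $G'[N(C')\cup A'\cup R']$;
\item[(b)] there is a perfect matching between the children of the two expansions in which every matched pair $D,D'$ has $\tau(N(D))=N(D')$, and $(D,D',\tau|_{N(D)})$ is accepted.
\end{enumerate}
To test (a), first check that $\tau$ preserves edges and colors. Then extend the color of each vertex of $R$ by the $\tau$-image of its set of $G$-neighbors in $N(C)\cup A$. Extend the color of each vertex of $R'$ by its set of $G'$-neighbors in $N(C')\cup A'$. Run the algorithm for $\dd$ on $G[R]$ and $G'[R']$. Condition (b) is a bipartite matching problem. At the end, answer yes if the components of $G$ and $G'$ can be perfectly matched by accepted triples.

By induction, if $(C,C',\sigma)$ is accepted, then $\sigma$ extends to an isomorphism from $G[N[C]]$ to $G'[N[C']]$. Indeed, the isomorphisms given by (a) and (b) agree with $\tau$ where they overlap, and every edge with an end in a child $D$ lies within $N[D]$. So their union is an isomorphism.

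Conversely, an isomorphism $\varphi\colon G\to G'$ maps states to states and listed expansions to listed expansions. By induction, $(C,\varphi(C),\varphi|_{N(C)})$ is accepted for every state $C$. Hence the answer is correct for every value of $k$.

If both graphs have $\cH$-treewidth at most $k$, the number of bijections $\sigma$ and $\tau$ for each pair of expansions is bounded by a function of $k$. Moreover, every call to the algorithm for $\dd$ has parameter at most $2k+2$. The total time is then $f(k)\,n^{O(1)}$. As $k$ is not given, we interleave the runs for $k=0,\dots,n$ and return the first answer.
\end{proof}

Theorem~\ref{thm:width} follows from Theorems~\ref{thm:deletion} and \ref{thm:equiv}, since the three classes can be recognized in polynomial time \cite{bls,tucker}. For Corollary~\ref{cor:finite}, apply Lemma~\ref{lem:hit} with $\mathcal G=\cH$ and try all bijections $X\to X'$, recording the neighborhoods in $X$ as colors. This recovers the algorithm for $\dd$ of \cite{ks}, and Theorem~\ref{thm:equiv} applies.

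\section{Concluding remarks}\label{sec:end}

In the tree decomposition associated with $\cH$-treewidth, the large bags are leaves, and Theorem~\ref{thm:width} depends on this. Given any graph, turn its vertex set into a clique, and add for each original edge a new vertex adjacent to its two ends. The result has a tree decomposition with one clique as its central bag and triangles as its leaves. With the new vertices colored, it determines the original graph. Allowing even one interval graph as an inner bag therefore makes the problem as hard as general graph isomorphism.

Two questions remain. First, the dependence on $k$ in Theorem~\ref{thm:width} is triple-exponential, and we do not know whether it can be made single-exponential. Second, our method does not cover the deletion distance to circle graphs. Any class with finitely many forbidden induced subgraphs that contains all forests also contains all graphs of large girth, on which isomorphism is as hard as in general. By Theorem~\ref{thm:equiv}, an FPT algorithm for that distance would extend to the other two parameters.

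\end{document}
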